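\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Eigensystems of Dirac operators with singular potentials: optimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
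\subjclass{34L40, 34L10, 47A55, 42B20}
\keywords{Dirac operator, distributional potential, Riesz basis, Matsaev class, bilinear Hilbert transform}

\begin{abstract}
We study one-dimensional Dirac operators on a bounded interval with complex distributional potentials. For all regular boundary conditions, the spectral projections have the Riesz property if the potential is the sum of an integrable function and a distribution whose rearranged Fourier coefficients satisfy $\sum v_k^*/k<\infty$. This condition on the size of the coefficients cannot be weakened; in particular, the decay $\BigO(\log^{-\alpha}|m|)$ suffices exactly when $\alpha>1$. For Dirichlet boundary conditions we also show that the form bound which localizes the spectrum already implies the Riesz basis property, and that the constant in this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

In $\cH=L^2(0,\pi)\oplus L^2(0,\pi)$, consider the free Dirac operator
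\begin{equation}\label{A.def}
A=\ii J\frac{\dd}{\dd x},\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\Dom(A)=\{f\in H^1\oplus H^1: U_0f(0)+U_1f(\pi)=0\},
\end{equation}
where $U_0,U_1\in\C^{2\times2}$. Its spectrum $\Lambda$ is the zero set of
\[
\Delta^0(z)=\det(U_0+U_1e^{-\ii\pi zJ})=\det U_0+\det U_1+\kappa_1e^{-\ii\pi z}+\kappa_2e^{\ii\pi z}.
\]
We assume that the boundary conditions are \emph{regular}, i.e., $\kappa_1\kappa_2\ne0$. Then $\Lambda$ consists of two progressions $\mu_\pm+2\Z$, and the conditions are called \emph{strictly regular} if these are different. The main example is given by the Dirichlet conditions $f_1(0)=f_2(0)$, $f_1(\pi)=f_2(\pi)$. In this case $A=A^*$, $\Lambda=\Z$, and $A\psi_j=j\psi_j$ for the orthonormal basis $\psi_j=(2\pi)^{-1/2}(e^{-\ii jx},e^{\ii jx})$, $j\in\Z$.

Our aim is to determine how singular a potential
\begin{equation}\label{V.def}
V=\begin{pmatrix}0&v\\w&0\end{pmatrix},\qquad v=\sum_{m\in\Z}v_me^{2\ii mx},\qquad w=\sum_{m\in\Z}w_me^{2\ii mx},
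\end{equation}
can be if the eigensystem of $T=A+V$ is to generate a Riesz basis. This property was proved for $L^2$-potentials by Djakov and Mityagin \cite{DM10,DM12}, and for $L^1$-potentials by Savchuk and Shkalikov \cite{SS} and by Lunyov and Malamud \cite{LM}. The closest earlier result is due to Mityagin and Siegl \cite{MS}. They treat Dirichlet conditions and distributions with $|v_m|+|w_m|=\BigO(|m|^{-\alpha})$, $\alpha>0$, and they suggest that coefficients in $\ell^p$, $p<\infty$, should suffice. For perturbations of a different type, namely locally form-subordinated ones, see \cite{MS2} and the references there.

Let $v_1^*\ge v_2^*\ge\dots$ be the non-increasing rearrangement of $\{|v_m|\}$. We denote by $\fm$ the space of series $v$ with
\[
\|v\|_\fm:=\sum_{k=1}^\infty\frac{v_k^*}{k}<\infty;
\]
this is the norm of the Matsaev ideal, see \cite[Chap.~III]{GK}. The space $\fm$ contains all series with coefficients in $\ell^p$, $p<\infty$, and all series with $v_m=\BigO(\log^{-\alpha}|m|)$, $\alpha>1$. Identifying integrable functions with their Fourier series, we set
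\[
\cV:=L^1(0,\pi)+\fm,\qquad \|v\|_\cV:=\inf\{\|v^{(1)}\|_{L^1}+\|v^{(2)}\|_\fm: v=v^{(1)}+v^{(2)}\},
\]
and $\|V\|_\cV:=\max\{\|v\|_\cV,\|w\|_\cV\}$. Trigonometric polynomials are dense in $L^1$ and in $\fm$, hence in $\cV$.

Fix $\varrho\in(0,1/4)$ such that the discs $\Pi_\mu=\{|z-\mu|<\varrho\}$, $\mu\in\Lambda$, have disjoint closures, and let $P_\mu^0$ be the corresponding Riesz projections of $A$. A system of disjoint projections is \emph{complete} if their ranges span a dense subspace. It has the \emph{Riesz property} if a single similarity transforms it into a complete system of orthogonal projections.

\begin{theorem}\label{thm:main}
Let $A$ be as in \eqref{A.def} with regular boundary conditions, let $v,w\in\cV$, and let $T=A+V$ be defined as in Subsection~\ref{ssec:T}. Then
\begin{enumerate}[\upshape (i)]
\item $T$ has compact resolvent, and there is $N_0$ such that $\partial\Pi_\mu\subset\rho(T)$ for $|\mu|>N_0$ and the set $\sigma_0=\sigma(T)\setminus\bigcup_{|\mu|>N_0}\Pi_\mu$ is finite;
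\item the Riesz projections $S_0$ and $P_\mu$ of $T$ for $\sigma_0$ and $\Pi_\mu$ satisfy
\[
\Rank S_0=\sum_{|\mu|\le N_0}\Rank P_\mu^0,\qquad \Rank P_\mu=\Rank P_\mu^0,\quad|\mu|>N_0;
\]
\item the system $\{S_0\}\cup\{P_\mu\}_{|\mu|>N_0}$ is complete;
\item this system has the Riesz property. In particular, for strictly regular boundary conditions $\cH$ has a Riesz basis of root vectors of $T$.
\end{enumerate}
\end{theorem}

The operator $T$ is the norm resolvent limit of $A+V_L$ for any integrable potentials $V_L\to V$ in $\cV$. It is the usual operator for $L^1$-potentials, and it is the form sum used in \cite{MS} for Dirichlet conditions and coefficients in $\ell^p$ (see Subsection~\ref{ssec:form}). Thus Theorem~\ref{thm:main} contains the main theorem of \cite{MS}, the extension suggested there, and the Riesz property for $L^1$-potentials.

Our second result concerns Dirichlet conditions and does not require the Fourier coefficients to decay. Here $\langle V\psi_j,\psi_k\rangle=t(j+k)$, where
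\begin{equation}\label{t.def}
t(m)=\frac1{2\pi}\int_0^\pi\big(ve^{\ii mx}+we^{-\ii mx}\big)\,\dd x
\end{equation}
and series are integrated term by term. More generally, let $V$ be the form with the matrix $t(j+k)$ for an arbitrary sequence $t$. As in \cite{MS}, put
\[
K(z)=(z-A)^{-1/2},\qquad B(z)=K(z)VK(z),\qquad z\notin\Z,
\]
and let
\[
z_n:=n+\tfrac12,\qquad\beta_n\equiv\beta_n(t):=\|B(z_n)\|\in[0,\infty],\qquad n\in\Z.
\]
The Neumann series localizes the spectrum as soon as $\limsup\beta_n<1$. The proof of the Riesz property in \cite{MS} needs, in addition, a rate of decay of $\beta_n$. It turns out that no additional hypothesis is necessary.

\begin{theorem}\label{thm:form}
Let $A$ be subject to Dirichlet conditions, assume that
\begin{equation}\label{beta.cond}
\limsup_{|n|\to\infty}\beta_n<1,
\end{equation}
and let $T=A+V$ be the form sum defined in Subsection~\ref{ssec:form}. Then $T$ has compact resolvent, and there are $N_0$ and $h_0$ such that $\sigma(T)$ lies in the union of the rectangles
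\[
\Sigma_0=\{|\Re z|<N_0+\tfrac12,\ |\Im z|<h_0\},\qquad
\Xi_n=\{|\Re z-n|<\tfrac12,\ |\Im z|<h_0\},\quad|n|>N_0.
\]
The corresponding Riesz projections $S_0$ and $P_n$ have ranks $2N_0+1$ and $1$, and they form a complete system with the Riesz property. Condition \eqref{beta.cond} holds, in particular, if $t_k^*=o(1/\log k)$.
\end{theorem}

Both theorems are sharp. We say that $T$ has \emph{unbounded projections} if it has a sequence of algebraically simple eigenvalues whose Riesz projections tend to infinity in norm. Then no system of root vectors of $T$ is even a Schauder basis, since these projections would be among its coordinate projections.

\begin{theorem}\label{thm:sharp}
Let $A$ be subject to Dirichlet conditions and let $\omega_k\searrow0$ satisfy $\sum_{k\ge1}\omega_k/k=\infty$. In {\upshape(i)--(iii)} we take $w=0$.
\begin{enumerate}[\upshape (i)]
\item There is $v$ with $v_0=0$ and $|v_m|\le\omega_{|m|}$, $m\ne0$, such that, for the partial sums $V_L$ of \eqref{V.def}, the resolvents $(z-A-V_L)^{-1}$ do not converge weakly at any $z\notin\Z$.
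\item There is $v$ with $v_k^*\le\omega_k$ such that $B(z)$ is compact and the form sum $T$ has compact resolvent and unbounded projections.
\item The conclusion of {\upshape(ii)} also holds for some $v$ with $v_m=\BigO(1/\log|m|)$.
\item The conclusion of {\upshape(ii)} also holds for some $t$ with $\limsup_{|n|\to\infty}\beta_n=1$.
\end{enumerate}
\end{theorem}

Hence, for $\omega_k\searrow0$, the bounds $v_k^*,w_k^*\le\omega_k$ guarantee the Riesz basis property if and only if $\sum\omega_k/k<\infty$. This is a statement about classes of potentials; we do not characterize the individual potentials which have a Riesz basis.

The proof of Theorem~\ref{thm:main} combines completeness with a Bessel inequality for solutions, as is customary for integrable potentials \cite{SS,LM}. The new point is an estimate of the solutions in an atomic space, similar in spirit to the spaces $U^p$ used in \cite{KT}. Theorem~\ref{thm:form} relies on the Lacey--Thiele theorem on the bilinear Hilbert transform \cite{LT}. The relevance of such operators to first order systems is known from scattering theory, see \cite{MTT}.

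In both proofs we use the following criterion, see \cite[Chap.~VI]{GK} and \cite[Sec.~2.3]{MS}: a complete system of disjoint bounded projections $Q_k$ has the Riesz property if
\begin{equation}\label{crit}
\sum_k|\langle Q_kf,g\rangle|\lesssim\|f\|\|g\|,\qquad f,g\in\cH.
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a constant. The constants are absolute in Lemma~\ref{lem:Iv} and Subsection~\ref{ssec:V.est}; elsewhere they may depend on the operator and on $\varrho$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Estimates of the fundamental matrix}

Let $\cX$ be the space of functions
\[
u(x)=\int\one_{[a,\pi]}(x)e^{\ii\xi x}\,\dd\nu(a,\xi),\qquad x\in[0,\pi],
\]
where $\nu$ is a complex Borel measure on $[0,\pi]\times\R$. For $\gamma\ge0$, let $\|u\|_\gamma$ be the infimum of $\int e^{-\gamma a}\,\dd|\nu|$ over all representations of $u$. These norms are equivalent, and $|u(x)|\le e^{\gamma x}\|u\|_\gamma$. They are complete since $\cX$ is a quotient of the space of measures. Multiplication by $e^{\ii\lambda x}$, $\lambda\in\R$, is an isometry. For $v\in L^1(0,\pi)$ we put $I_vu(x)=\int_0^xv(s)u(s)\,\dd s$.

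\begin{lemma}\label{lem:Iv}
There is an absolute constant $C_0$ such that, for $v\in L^1(0,\pi)$ and $\gamma>0$,
\begin{equation}\label{Iv.est}
\|I_vu\|_\gamma\le\min\{C_0\|v\|_\cV,\ \gamma^{-1}\|v\|_{L^\infty}\}\,\|u\|_\gamma,\qquad u\in\cX.
\end{equation}
Moreover, for each $f\in L^2(0,\pi)$ there is $\Gamma$ with $\|\Gamma\|_{L^2(\R)}\lesssim\|v\|_\cV\|f\|$ such that
\begin{equation}\label{Iv.Bessel}
\Big|\int_0^\pi f(x)e^{\ii\lambda x}I_vu(x)\,\dd x\Big|\le\Gamma(\lambda)\|u\|_0,\qquad\lambda\in\R,\ u\in\cX.
\end{equation}
\end{lemma}

\begin{proof}
Both summands in any decomposition $v=v^{(1)}+v^{(2)}$ are integrable. So it suffices to prove the claims with $\|v\|_\cV$ replaced by $\|v\|_{L^1}$, and then by $\|v\|_\fm$. By superposition it also suffices to consider $u=\one_{[a,\pi]}e^{\ii\xi x}$, since the representations below depend measurably on $(a,\xi)$. Let
\[
F(\lambda)=\sup_{0\le b\le\pi}\Big|\int_b^\pi f(x)e^{\ii\lambda x}\,\dd x\Big|.
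\]
The Carleson--Hunt theorem for Fourier integrals \cite[Chap.~6]{Gr} states that $\|F\|_{L^2(\R)}\lesssim\|f\|$. Integration by parts gives
\begin{equation}\label{F.slow}
F(\lambda+\eta)\le(1+\pi|\eta|)F(\lambda),\qquad\lambda,\eta\in\R.
\end{equation}

We first write
\begin{equation}\label{rep.1}
I_vu(x)=\int_a^\pi\one_{[s,\pi]}(x)\,v(s)e^{\ii\xi s}\,\dd s.
\end{equation}
Hence $\|I_vu\|_\gamma\le\int_a^\pi e^{-\gamma s}|v(s)|\,\dd s\le e^{-\gamma a}\min\{\|v\|_{L^1},\gamma^{-1}\|v\|_{L^\infty}\}$, and the l.h.s.\ of \eqref{Iv.Bessel} is at most $\|v\|_{L^1}F(\lambda)$.

Next let $\|v\|_\fm<\infty$ and put $\eta_m=2m+\xi$. At most one $m$ satisfies $|\eta_m|<1$. We estimate the corresponding term of $v$ by \eqref{rep.1}; its $L^1$-norm is at most $\pi\|v\|_\fm$. The remaining terms contribute to $I_vu$ the function
\begin{equation}\label{rep.2}
\one_{[a,\pi]}(x)\sum_{r\ge0}\sum_{m\in E_r}v_m\frac{e^{\ii\eta_mx}-e^{\ii\eta_ma}}{\ii\eta_m},\qquad E_r=\{m:2^r\le|\eta_m|<2^{r+1}\}.
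\end{equation}
Since $\#E_r\le2^{r+1}$, we have
\[
\Big(2^{-r}\sum_{m\in E_r}|v_m|^2\Big)^{\frac12}\le\tau_r:=\sum_{s=0}^{r+1}2^{\frac{s-r}2}v^*_{2^s},
\qquad\sum_{r\ge0}\tau_r\lesssim\sum_{s\ge0}v^*_{2^s}\lesssim\|v\|_\fm .
\]
By the Cauchy--Schwarz inequality, $\sum_{m\in E_r}|v_m/\eta_m|\lesssim\tau_r$. So the $\|\cdot\|_\gamma$-norm of \eqref{rep.2} is $\lesssim e^{-\gamma a}\|v\|_\fm$, which completes the proof of \eqref{Iv.est}. Similarly, the contribution of \eqref{rep.2} to \eqref{Iv.Bessel} is bounded by a constant times
\begin{multline*}
\|v\|_\fm F(\lambda)+\sum_r\tau_r\Big(2^{-r}\sum_{m\in E_r}F(\lambda+\eta_m)^2\Big)^{\frac12}\\
\lesssim\|v\|_\fm F(\lambda)+\sum_r\tau_r\Big(2^{-r}\int_{|\eta|\le2^{r+2}}F(\lambda+\eta)^2\,\dd\eta\Big)^{\frac12},
\end{multline*}
where we used \eqref{F.slow}. The last expression does not depend on $(a,\xi)$, and its $L^2(\R)$-norm is $\lesssim\|v\|_\fm\|F\|_{L^2}$ by Minkowski's inequality.
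\end{proof}

For an integrable potential $V_L$, let $Y_L(x,z)$ be the matrix solution of $\ii JY_L'+V_LY_L=zY_L$ with $Y_L(0,z)=I$. Then $\det Y_L=1$. We set $M_L(x,y;z)=Y_L(x,z)Y_L(y,z)^{-1}$.

\begin{lemma}\label{lem:Y}
Let $V_L$ be integrable and $\|V_L-V\|_\cV\to0$. Then $Y_L$ converges to a continuous matrix function $Y$ which depends only on $V$, is entire in $z$ and has determinant $1$. With $M(x,y;z)=Y(x,z)Y(y,z)^{-1}$, we have
\begin{gather}
|M(x,y;z)|\lesssim e^{|x-y||\Im z|},\qquad
\sup_{x,y,z}e^{-|x-y||\Im z|}\,|(M_L-M)(x,y;z)|\to0,\label{M.est}\\
Y(\pi,z)=e^{-\ii\pi zJ}+o(e^{\pi|\Im z|}),\qquad|z|\to\infty,\label{Y.asym}\\
\int_\R\Big|\int_0^\pi f(x)Y(x,\lambda)\,\dd x\Big|^2\dd\lambda\lesssim\|f\|^2,\qquad f\in L^2(0,\pi).\label{Y.Bessel}
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda\in\R$, the matrix $Z_L=e^{\ii\lambda xJ}Y_L(x,\lambda)$ is the unique bounded solution of the Volterra equation $Z_L=I+\cK_\lambda(V_L)Z_L$. Here $\cK_\lambda$ acts on columns by
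\[
\cK_\lambda(V)(u_1,u_2)=\big(\ii I_v(e^{2\ii\lambda x}u_2),\,-\ii I_w(e^{-2\ii\lambda x}u_1)\big).
\]
We equip $\cX\oplus\cX$ with the maximum norm. Choose a trigonometric polynomial potential $W$ with $C_0\|V_L-W\|_\cV\le1/4$ for all large $L$, and then $\gamma>4\|W\|_{L^\infty}$. By \eqref{Iv.est}, $\|\cK_\lambda(V_L)\|_\gamma\le1/2$. Therefore, for large $L,L'$ and all real $\lambda$,
\[
\|Z_L\|_\gamma\le2,\qquad\|Z_L-Z_{L'}\|_\gamma\le4C_0\|V_L-V_{L'}\|_\cV.
\]
Up to signs, $Y_L^{-1}$ has the same entries as $Y_L$. So the functions $M_L$ are uniformly bounded and uniformly Cauchy for real $z$.

Gronwall's inequality gives $|M_L(x,y;z)|\le C_Le^{|x-y||\Im z|}$. By the Phragm\'en--Lindel\"of principle, an entire function with $|\phi(z)|\le Ce^{b|\Im z|}$ satisfies $|\phi(z)|\le e^{b|\Im z|}\sup_\R|\phi|$. Applying this to $M_L$ and $M_L-M_{L'}$, we obtain the limit and \eqref{M.est}. Interlacing two approximating sequences shows that the limit depends only on $V$.

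The asymptotics \eqref{Y.asym} is classical for smooth potentials (see, e.g., \cite{SS}), and it passes to the limit by \eqref{M.est}. Finally, $Y_L=e^{-\ii\lambda xJ}(I+\cK_\lambda(V_L)Z_L)$. Plancherel's theorem and \eqref{Iv.Bessel} give \eqref{Y.Bessel} for $Y_L$, uniformly in large $L$, and Fatou's lemma gives it for $Y$.
\end{proof}

\subsection{The operator $T$, its spectrum and completeness}\label{ssec:T}

With $Y^0=Y(\cdot,0)$, we define
\[
\Dom(T)=\{Y^0u:u\in H^1\oplus H^1,\ U_0u(0)+U_1Y^0(\pi)u(\pi)=0\},\qquad T(Y^0u)=\ii JY^0u'.
\]
The domain is dense, and for integrable $V$ this is the usual operator $A+V$. The identity
\[
Y^0(x)^{-1}Y(x,z)=I-\ii z\int_0^xY^0(s)^{-1}JY(s,z)\,\dd s
\]
holds for integrable potentials, hence for $V$. It says that $(Y^0)^{-1}Y(\cdot,z)$ is the fundamental matrix of the equation $\ii JY^0u'=zY^0u$, which has continuous coefficients. By variation of constants, $\sigma(T)$ is the zero set of
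\[
\Delta(z)=\det(U_0+U_1Y(\pi,z)),
\]
and for $\Delta(z)\ne0$
\begin{equation}\label{res}
(z-T)^{-1}f(x)=\ii Y(x,z)\Big(\int_0^xY(y,z)^{-1}Jf(y)\,\dd y-N(z)\int_0^\pi Y(y,z)^{-1}Jf(y)\,\dd y\Big),
\end{equation}
where $N(z)=(U_0+U_1Y(\pi,z))^{-1}U_1Y(\pi,z)$.

By \eqref{Y.asym}, $\Delta(z)=\Delta^0(z)+o(e^{\pi|\Im z|})$. Regularity and periodicity give $|\Delta^0(z)|\gtrsim e^{\pi|\Im z|}$ outside the discs $\Pi_\mu$. Thus
\begin{equation}\label{Delta.low}
|\Delta(z)|\gtrsim e^{\pi|\Im z|}\qquad\text{for large }|z|,\quad z\notin\textstyle\bigcup_\mu\Pi_\mu.
\end{equation}
The resolvent \eqref{res} has a bounded kernel, so (i) follows. Moreover, by \eqref{M.est}, $(z-A-V_L)^{-1}\to(z-T)^{-1}$ in norm, locally uniformly on $\rho(T)$.

For smooth potentials, the algebraic multiplicity of an eigenvalue equals its order as a zero of $\Delta$, see \cite[Chap.~I]{Na}. The convergence of the resolvents and Hurwitz's theorem extend this to $T$. Since $\varrho<1/4$, there are arbitrarily large rectangles whose boundaries avoid all the discs. Rouch\'e's theorem on these rectangles and on $\Pi_\mu$ yields (ii).

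Let $U^\sharp$ denote the adjugate of $U$. For $2\times2$ matrices, $(U_0+U_1Y)^\sharp=U_0^\sharp+Y^{-1}U_1^\sharp$ if $\det Y=1$. Hence, omitting $z$, the kernel of \eqref{res} is
\[
\frac{\ii}{\Delta}\cdot
\begin{cases}
\big(M(x,y)\det U_0+M(x,\pi)U_1^\sharp U_0M(0,y)\big)J,&y<x,\\
-\big(M(x,y)\det U_1+M(x,0)U_0^\sharp U_1M(\pi,y)\big)J,&y>x.
\end{cases}
\]
For $z$ as in \eqref{Delta.low}, it is $\BigO(e^{-(\pi-|x-y|)|\Im z|}+e^{-|x-y||\Im z|})$ by \eqref{M.est}. The Schur test gives
\begin{equation}\label{res.est}
\|(z-T)^{-1}\|\lesssim(1+|\Im z|)^{-1}.
\end{equation}
If $g$ is orthogonal to all root subspaces of $T$, then $\langle(z-T)^{-1}f,g\rangle$ is entire for every $f$. By \eqref{res.est} and the maximum principle it is bounded, and it tends to zero along the imaginary axis. So it vanishes identically, $g\perp\Dom(T)$, and $g=0$. This proves (iii).

\subsection{Riesz property}

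For $f,g\in\cH$, viewed as columns, put
\[
\mathsf F(z)=\int_0^\pi Y(y,z)^{-1}Jf(y)\,\dd y,\qquad\mathsf G(z)=\int_0^\pi g(x)^*Y(x,z)\,\dd x.
\]
The first term in \eqref{res} is entire in $z$, and $N(z)$ is uniformly bounded on the circles $\partial\Pi_\mu$, $|\mu|>N_0$. Therefore
\[
|\langle P_\mu f,g\rangle|\lesssim\max_{\partial\Pi_\mu}|\mathsf F|\,\max_{\partial\Pi_\mu}|\mathsf G|.
\]
The function $\mathsf F$ is entire of exponential type at most $\pi$, and $\|\mathsf F\|_{L^2(\R)}\lesssim\|f\|$ by \eqref{Y.Bessel}. By the Paley--Wiener theorem, $\|\mathsf F(\cdot+\ii y)\|_{L^2(\R)}\le e^{\pi|y|}\|\mathsf F\|_{L^2(\R)}$. The unit discs centered at the points of $\Lambda$ lie in a strip and have bounded overlap. So, by subharmonicity,
\[
\sum_\mu\max_{\partial\Pi_\mu}|\mathsf F|^2\lesssim\sum_\mu\iint_{|\lambda+\ii y-\mu|<1}|\mathsf F(\lambda+\ii y)|^2\,\dd\lambda\,\dd y\lesssim\|f\|^2.
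\]
The same bound holds for $\mathsf G$ and $g$. Thus \eqref{crit} is satisfied and (iv) follows. \qed

\section{Proof of Theorem~\ref{thm:form}}\label{sec:form}

We identify $f=\sum f_j\psi_j$ with the sequence $\{f_j\}$ and set
\[
\|f\|_{n,\pm}^2=\sum_j|z_n-j|^{\pm1}|f_j|^2.
\]
Then $\beta_n$ is the best constant in $\|Vf\|_{n,-}\le\beta_n\|f\|_{n,+}$. The norms for different $n$ are equivalent, so \eqref{beta.cond} implies $\beta:=\sup_n\beta_n<\infty$. Taking $f=\psi_k$ and $n=k$, we get
\begin{equation}\label{t.row}
\sum_m\frac{|t(m+k)|^2}{1+|m-k|}\lesssim\beta^2,\quad k\in\Z,\qquad\text{and hence}\qquad\|t\|_{\ell^\infty}\lesssim\beta.
\end{equation}

\subsection{Estimates of $V(z_n-A)^{-1}$ and of $\beta_n$}\label{ssec:V.est}

The Lacey--Thiele theorem \cite[Thm.~1]{LT}, in the case $p_1=p_2=2$, states that for Schwartz functions $F,G$
\begin{equation}\label{LT}
\int_\R\Big|\,{\rm p.v.}\!\int_\R F(u-s)G(u+s)\frac{\dd s}{s}\Big|\,\dd u\lesssim\|F\|_{L^2}\|G\|_{L^2}.
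\end{equation}
We need its standard discrete version.

\begin{lemma}\label{lem:BHT}
For $t\in\ell^\infty(\Z)$ and $f,g\in\ell^1(\Z)$,
\[
\Big|\sum_{m\ne k}\frac{t(m+k)f_kg_m}{m-k}\Big|\lesssim\|t\|_{\ell^\infty}\|f\|_{\ell^2}\|g\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are finitely supported. Take $\chi\in C_0^\infty(-\frac18,\frac18)$ with $\int\chi=1$. Let $F=\sum f_k\chi(\cdot-k)$, $G=\sum g_m\chi(\cdot-m)$, and $\tilde t(x)=t(m)$ for $|x-m|<1/2$. Then
\[
{\rm p.v.}\!\iint\frac{\tilde t(x+y)F(y)G(x)}{x-y}\,\dd x\,\dd y=\sum_{m\ne k}t(m+k)f_kg_m\Big(\frac1{m-k}+\BigO\big(|m-k|^{-2}\big)\Big),
\]
since the diagonal terms vanish by antisymmetry. The l.h.s.\ is estimated by \eqref{LT} after the substitution $x=u+s$, $y=u-s$. The remainder is estimated by Young's inequality.
\end{proof}

For an integer $s\ge0$ and $\delta=2^{-s}$, let
\begin{equation}\label{bs.def}
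b_s(l)=\int_0^\delta\Big(1-\frac\phi\delta\Big)\sin(l\phi)\,\dd\phi=\frac1l\Big(1-\frac{\sin\delta l}{\delta l}\Big),\qquad b_s(0)=0,
\end{equation}
and $(H_sf)_m=\sum_kt(m+k)b_s(m-k)f_k$. Lemma~\ref{lem:BHT} bounds the operators $H_s$ uniformly. The key observation is that the form bound makes their norms square summable.

\begin{lemma}\label{lem:Hs}
We have $\|H_s\|\lesssim\beta/(1+s)$.
\end{lemma}

\begin{proof}
Let $\mathfrak h(t;f,g)=\sum_{m,k}t(m+k)b_s(m-k)f_kg_m$. The factor $\sin(\delta l)/(\delta l)$ is the average of $e^{\ii l\phi}$ over $|\phi|\le\delta$, and $e^{\ii(m-k)\phi}$ can be absorbed into $f_kg_m$. So Lemma~\ref{lem:BHT} gives
\begin{equation}\label{h.est}
|\mathfrak h(t;f,g)|\lesssim\|t\|_{\ell^\infty}\|f\|_{\ell^2}\|g\|_{\ell^2}
\end{equation}
for every bounded $t$. By \eqref{t.row}, this settles the case $s=0$.

Let $s\ge1$. We identify $f$ with the function $\sum f_ke^{\ii k\theta}$ on the circle, and we let $q$ be the distribution with $q(e^{\ii m\theta})=t(m)$. For smooth $f,g$, \eqref{bs.def} yields
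\begin{equation}\label{h.rep}
\mathfrak h(t;f,g)=\frac1{2\ii}\int_{-\delta}^\delta\operatorname{sgn}(\phi)\Big(1-\frac{|\phi|}\delta\Big)\,q\big(f(\cdot-\phi)\,g(\cdot+\phi)\big)\,\dd\phi.
\end{equation}
Take $2^{s+3}$ equidistant points $\theta_\nu$ on the circle and a smooth partition of unity $\chi_\nu\ge0$ supported in the arcs $|\theta-\theta_\nu|\le\delta$. Let $0\le\tilde\chi_\nu\le1$ be smooth, equal to $1$ for $|\theta-\theta_\nu|\le3\delta$, and equal to $0$ for $|\theta-\theta_\nu|\ge4\delta$.

Fix $\chi\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$ and consider the logarithmic cut-off
\[
\varphi(\theta)=\frac1s\sum_{r=1}^s\chi(2^r\theta),\qquad|\theta|\le\pi.
\]
It equals $1$ for $|\theta|\le2\delta$. Its Fourier coefficients satisfy
\[
|\varphi_j|\lesssim\frac1s\sum_{r=1}^s\frac{2^r}{(2^r+|j|)^2}\lesssim\frac1s\min\Big\{\frac1{1+|j|},\frac{2^s}{(1+|j|)^2}\Big\},
\quad\text{so}\quad\sum_j(1+|j|)|\varphi_j|^2\lesssim\frac1s.
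\]
Define $t_\nu(m)=q(\varphi(\cdot-\theta_\nu)^2e^{\ii m\theta})$. With $n=\lfloor m/2\rfloor$, the test function here is the product of $\varphi(\cdot-\theta_\nu)e^{\ii n\theta}$ and $\varphi(\cdot-\theta_\nu)e^{\ii(m-n)\theta}$. Since $m-n\in\{n,n+1\}$, both factors have $\|\cdot\|_{n,+}$-norm $\lesssim s^{-1/2}$. The definition of $\beta_n$ thus gives
\[
\|t_\nu\|_{\ell^\infty}\lesssim\beta/s.
\]

For $|\phi|\le\delta$, the function $(\chi_\nu f)(\cdot-\phi)$ is supported in $|\theta-\theta_\nu|\le2\delta$. On this arc $\varphi(\theta-\theta_\nu)=\tilde\chi_\nu(\theta+\phi)=1$. By \eqref{h.rep},
\[
\mathfrak h(t;f,g)=\sum_\nu\mathfrak h(t_\nu;\chi_\nu f,\tilde\chi_\nu g).
\]
We apply \eqref{h.est} to each term. The supports of the $\tilde\chi_\nu$ have bounded overlap, so Parseval's identity and the Cauchy--Schwarz inequality give $|\mathfrak h(t;f,g)|\lesssim\beta s^{-1}\|f\|_{\ell^2}\|g\|_{\ell^2}$.
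\end{proof}

\begin{lemma}\label{lem:key}
For all $f\in\cH$,
\begin{equation}\label{key}
\sum_{n\in\Z}\|V(z_n-A)^{-1}f\|_{n,-}^2\lesssim\beta^2\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By density and Fatou's lemma, we may assume that $f$ is finitely supported. The l.h.s.\ of \eqref{key} is at most
\[
2\sum_{s\ge0}\sum_m2^{-s}\sum_{n:\,2^{s-1}\le|z_n-m|<2^s}|X_{nm}|^2,\qquad X_{nm}=\sum_k\frac{t(m+k)f_k}{z_n-k}.
\]
The inner sum has at most $2^{s+1}$ terms. For fixed $s$ and $m$, we write $X_{nm}=X'_{nm}+(H_sf)_m+X''_{nm}$, where $X'_{nm}$ is the part of $X_{nm}$ with $|m-k|\le2^{s+1}$ and
\[
X''_{nm}=\sum_kt(m+k)f_k\Big[\frac{\one_{\{|m-k|>2^{s+1}\}}}{z_n-k}-b_s(m-k)\Big].
\]
Let $p_s(l)=2^s(2^s+|l|)^{-2}$. Then $\sum_lp_s(l)\lesssim1$ and $\sum_sp_s(l)\lesssim(1+|l|)^{-1}$.

The square bracket is $\BigO(p_s(l))$ with $l=m-k$. Indeed, for $|l|\le2^{s+1}$ we use $|b_s(l)|\le2^{-s}$. For $|l|>2^{s+1}$ we use $|(z_n-k)^{-1}-l^{-1}|\le2^{s+1}l^{-2}$ and $|l^{-1}-b_s(l)|\le2^sl^{-2}$. We estimate $X''$ by the Cauchy--Schwarz inequality, and $X'$ by the boundedness of the matrix $((z_n-k)^{-1})_{n,k}$ on $\ell^2(\Z)$. This gives
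\[
2^{-s}\sum_{n:\,2^{s-1}\le|z_n-m|<2^s}\big(|X'_{nm}|^2+|X''_{nm}|^2\big)\lesssim\sum_kp_s(m-k)|t(m+k)f_k|^2.
\]
Summing over $s$ and $m$, we bound the l.h.s.\ of \eqref{key} by a constant times
\[
\sum_{s\ge0}\|H_sf\|^2+\sum_k|f_k|^2\sum_m\frac{|t(m+k)|^2}{1+|m-k|}.
\]
The claim follows from Lemma~\ref{lem:Hs} and \eqref{t.row}.
\end{proof}

The next lemma proves the last assertion of Theorem~\ref{thm:form}.

\begin{lemma}\label{lem:log}
We have $\sup_n\beta_n(t)\lesssim\sup_kt_k^*\log(k+1)$. If $t_k^*=o(1/\log k)$, then $\beta_n(t)\to0$ as $|n|\to\infty$.
\end{lemma}

\begin{proof}
Assume that $t_k^*\le1/\log(k+1)$. Split $B(z_n)$ into blocks according to the sets $\{j:2^{r-1}\le|z_n-j|<2^r\}$, $r\ge0$. For $r\le s$, the squared Hilbert--Schmidt norms of the blocks $(r,s)$ and $(s,r)$ are at most
\[
2^{2-r-s}\,2^{r+1}\sum_{k\le2^{s+1}}(t_k^*)^2\lesssim(1+s)^{-2}.
\]
So the norms of the blocks are dominated by the Hilbert matrix $(1+r+s)^{-1}$, which is bounded. This is the first claim.

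If $t_k^*=o(1/\log k)$, the first claim shows that $\sup_n\beta_n(t-t\one_{[-L,L]})\to0$ as $L\to\infty$. It remains to note that, since $|z_n-j|\ge1/2$,
\begin{equation}\label{one.point}
\beta_n(\one_{\{m\}})=\sup_{j+k=m}\big(|z_n-j||z_n-k|\big)^{-\frac12}\le2\max\{1,|2n+1-m|\}^{-\frac12}.\qedhere
\end{equation}
\end{proof}

\subsection{The form sum, its spectrum and completeness}\label{ssec:form}

Let $\cH_\pm$ be the sequence spaces with the norms $\|\cdot\|_{0,\pm}$. If $\beta_0<\infty$, then $A+V$ maps $\cH_+$ to $\cH_-$. The \emph{form sum} $T$ is its restriction to $\{f\in\cH_+:(A+V)f\in\cH\}$. As in \cite[Sec.~VI.3]{Ka} and \cite{MS}, we have $z-A-V=K^{-1}(I-B)K^{-1}$. Whenever $I-B(z)$ is invertible, it follows that $z\in\rho(T)$ and
\begin{equation}\label{res.form}
(z-T)^{-1}=K(z)(I-B(z))^{-1}K(z).
\end{equation}
This operator is compact and has dense range. Taking adjoints shows that $T^*$ is the form sum for the sequence $\bar t$. Formula \eqref{res.form} also shows that the resolvent depends continuously on $B(z)$.

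In particular, let $\{v_m\},\{w_m\}\in\ell^p$ with $1<p<\infty$. The partial sums $V_L$ converge to $V$ in $\cV$. The corresponding sequences \eqref{t.def} converge in $\ell^p$, by M.~Riesz's theorem on the discrete Hilbert transform. By Lemma~\ref{lem:log}, the operators $A+V_L$ tend to the form sum in the norm resolvent sense. So the form sum coincides with the operator of Subsection~\ref{ssec:T}.

Now assume \eqref{beta.cond}. Choose $c_0<1$ and $N_0$ such that $\beta_n\le c_0$ whenever $|z_n|\ge N_0+\frac12$, and call these $n$ admissible. If $|z_n-j|\le c|z-j|$ for all $j$, then $\|B(z)\|\le c\beta_n$. For $\Re z=z_n$ we can take $c=1$. If $|\Im z|\ge h_0$, we pick an admissible $n$ with $|\Re z-z_n|\le N_0+1$ and take $c=1+(N_0+1)/h_0$. Hence, for a large $h_0$, there is $c_1<1$ such that
\begin{equation}\label{B.small}
\|B(z)\|\le c_1,\qquad\|(z-T)^{-1}\|\le\frac1{(1-c_1)\operatorname{dist}(z,\Z)},\qquad z\notin\Sigma_0\cup\bigcup_{|n|>N_0}\Xi_n.
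\end{equation}
This localizes the spectrum. The same bounds hold for $\zeta V$, $0\le\zeta\le1$. So the Riesz projections depend continuously on $\zeta$ and have the same ranks as for $A$. Completeness follows from \eqref{B.small} exactly as it followed from \eqref{res.est}.

\subsection{Riesz property}

Let $z\in\partial\Xi_n$ with $|n|>N_0$. Then $|z-j|$ and $|z_n-j|$ are comparable, uniformly in $z$, $n$ and $j$. By \eqref{res.form},
\[
(z-T)^{-1}-(z-A)^{-1}=K(z)(I-B(z))^{-1}K(z)V(z-A)^{-1}.
\]
Using \eqref{B.small} and then the resolvent identity for $A$, we obtain
\begin{align*}
\|(z-T)^{-1}f-(z-A)^{-1}f\|&\lesssim\|V(z-A)^{-1}f\|_{n,-}\\
&\lesssim\|V(z_n-A)^{-1}f\|_{n,-}+\beta\Big(\sum_k\frac{|f_k|^2}{|z_n-k|^3}\Big)^{\frac12}.
\end{align*}
We integrate over $\partial\Xi_n$ and apply Lemma~\ref{lem:key}. This gives $\sum_{|n|>N_0}\|(P_n-P_n^0)f\|^2\lesssim\|f\|^2$, and hence $\sum_{|n|>N_0}\|P_nf\|^2\lesssim\|f\|^2$. Since $\beta_n(\bar t)=\beta_n(t)$, the same holds for $P_n^*$. Finally, $\langle P_nf,g\rangle=\langle P_nf,P_n^*g\rangle$, so \eqref{crit} follows. \qed

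\section{Proof of Theorem~\ref{thm:sharp}}

If $B(1/2)$ is compact, then $\|B(1/2+\ii y)\|\to0$ as $y\to\infty$. Indeed, $B(1/2+\ii y)$ is obtained from $B(1/2)$ by multiplying on both sides by diagonal operators which tend strongly to zero. By \eqref{res.form}, the form sum then has compact resolvent.

\subsection{Triangular potentials}

Let $w=0$ and let $v$ be a trigonometric polynomial. Then
\[
Y(x,z)=e^{-\ii zxJ}\begin{pmatrix}1&\ii\int_0^xv(s)e^{2\ii zs}\,\dd s\\0&1\end{pmatrix}.
\]
For Dirichlet conditions this gives
\begin{equation}\label{Phi.def}
\Delta(z)=-2\ii\sin(\pi z)(1-\Phi(z)),\qquad\Phi(z)=\frac12\sum_m\frac{v_m}{z+m}.
\end{equation}
By \eqref{res}, the second component of $(z-T)^{-1}(g,0)$ is
\begin{equation}\label{res.tri}
\frac{\ii e^{\ii zx}}{(e^{2\pi\ii z}-1)(1-\Phi(z))}\int_0^\pi e^{\ii zs}g(s)\,\dd s.
\end{equation}

To prove (i), take $v_m=0$ for $m\le0$ and $v_m=\pm\omega_m$ for $m\ge1$. Choose the signs so that the partial sums of $\sum v_m/m$ are bounded and divergent. For $z\notin\Z$, the values $\Phi_L(z)$ corresponding to $V_L$ are then bounded and divergent as well. Thus $(1-\Phi_L(z))^{-1}$ has no finite limit, and (i) follows from \eqref{res.tri}.

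For (ii) and (iii) we take
\begin{equation}\label{v.ex}
v=\sum_{j\ge1}e^{-2\ii n_jx}\sum_{l=1}^{L_j}a_{jl}\big(e^{2\ii lx}-e^{-2\ii lx}\big),
\end{equation}
where $a_{jl}\ge0$ and the integers $n_j\ge16$ satisfy
\begin{gather*}
\sum_l\frac{a_{jl}\,l}{l^2+1}=1,\qquad\max_la_{jl}\to0,\qquad n_{j+1}\ge2n_j,\qquad n_j\ge L_j^4,\\
n_jd_j\to\infty,\qquad\text{where}\quad d_j:=\sum_l\frac{a_{jl}\,l}{(l^2+1)^2}.
\end{gather*}
The blocks in \eqref{v.ex} have disjoint frequencies, and $d_j\to0$.

For (iii), we choose $L_j=2^j$, $n_j=16^j$ and $a_{jl}$ independent of $l$. Then $a_{jl}$ and $d_j$ are of order $1/j$, so $v_m=\BigO(1/\log|m|)$. For (ii), let $k_j=2(L_1+\dots+L_{j-1})$ and choose $L_j$ with $\sum_{l\le L_j}\omega_{k_j+2l}\,l/(l^2+1)\ge1$. This is possible because $\sum\omega_k/k=\infty$. We put $a_{jl}=c_j\omega_{k_j+2l}$ with a normalizing factor $c_j\le1$, and then take $n_j$ large enough. Each $a_{jl}$ occurs twice in \eqref{v.ex}, so $v_k^*\le\omega_k$.

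For a single exponential $v=e^{2\ii px}$, we have $|t(m)|\le(1+|m+2p|)^{-1}$, and therefore
\[
\|B(1/2)\|_{\rm HS}^2\lesssim\sum_m|t(m)|^2\frac{\log(2+|m|)}{1+|m|}\lesssim(1+|p|)^{-2/3}.
\]
Since $\sum_jL_jn_j^{-1/3}<\infty$, the series for $B(1/2)$ corresponding to \eqref{v.ex} converges in the Hilbert--Schmidt norm. So the form sum $T$ has compact resolvent. It is the norm resolvent limit of the operators $T^{(k)}$ obtained from the first $k$ blocks.

The function \eqref{Phi.def} for $T^{(k)}$ is
\[
\Phi^{(k)}(z)=\sum_{j\le k}\Phi_j(z-n_j),\qquad\Phi_j(\zeta)=\sum_l\frac{a_{jl}\,l}{l^2-\zeta^2}.
\]
Let $j$ be large, $j\le k\le\infty$ and $|\zeta-\ii|\le1/2$. Then
\begin{equation}\label{Phi.err}
|\Phi^{(k)}(n_j+\zeta)-\Phi_j(\zeta)|\lesssim\sum_{p\ne j}\frac{L_p^2}{\max\{n_p,n_j\}^2}\lesssim n_j^{-3/2}=o(d_j).
\end{equation}
Moreover,
\[
\Phi_j(\zeta)-1=(\zeta^2+1)\sum_l\frac{a_{jl}\,l}{(l^2+1)^2}\Big(1-\frac{\zeta^2+1}{l^2+1}\Big)^{-1}.
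\]
This is $\BigO(d_j)$ for $|\zeta-\ii|\le1/2$. On the circle $|\zeta-\ii|=1/5$ we have $9/25\le|\zeta^2+1|\le11/25$, and so
\[
|\Phi_j(\zeta)-1-d_j(\zeta^2+1)|\le\tfrac13d_j|\zeta^2+1|.
\]
By \eqref{Phi.err} and Rouch\'e's theorem, $1-\Phi^{(k)}$ has exactly one zero $\lambda_j^{(k)}$ in the disc $|z-n_j-\ii|<1/5$, and this zero is simple. Cauchy's estimate gives $|(\Phi^{(k)})'(\lambda_j^{(k)})|\lesssim d_j$.

For finite $k$, the point $\lambda_j^{(k)}$ is thus a simple eigenvalue of $T^{(k)}$. Taking the residue in \eqref{res.tri}, we see that its Riesz projection has norm $\gtrsim1/d_j$, uniformly in $k$. As $k\to\infty$, we have $\lambda_j^{(k)}\to\lambda_j^{(\infty)}$, and the resolvents converge in norm on a small circle in $\rho(T)$ around this point. Hence $T$ has a simple eigenvalue there whose projection has norm $\gtrsim1/d_j\to\infty$. This proves (ii) and (iii).

\subsection{The constant in \eqref{beta.cond}}

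For $0<a<1$, let $T_a$ correspond to $t=\frac{\ii a}2\one_{\{1\}}$. It is the orthogonal sum of $2\times2$ matrices acting in $\operatorname{span}\{\psi_{1-k},\psi_k\}$, $k\ge1$, with the eigenvalues $\frac12\pm\frac12\sqrt{(2k-1)^2-a^2}$. The eigenvalue $\frac12+\frac12\sqrt{1-a^2}$ is simple, and its projection has norm $(1-a^2)^{-1/2}$.

On a small circle around this eigenvalue, $I-B(z)$ is injective and $B(z)$ is compact, so $I-B(z)$ is invertible. By \eqref{res.form}, there is $\varepsilon(a)>0$ with the following property. After adding to $t$ any sequence with $\beta_0\le\varepsilon(a)$, the operator still has a simple eigenvalue in the circle, with a projection of norm at least $\frac12(1-a^2)^{-1/2}$.

Now let $n_j=4^j$ and
\[
t=\sum_{j\ge1}\frac{\ii a_j}2\one_{\{2n_j+1\}},\qquad0<a_j<1,\quad a_j\to1.
\]
By \eqref{one.point}, the $j$-th term contributes at most $a_j\max\{1,2|n-n_j|\}^{-1/2}$ to $\beta_n$. So $B(z)$ is a norm convergent sum of compact operators, and $\limsup\beta_n\le1$. Looking at the entry $(n_j,n_j+1)$, we get $\beta_{n_j}\ge a_j$. Thus $\limsup\beta_n=1$.

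After the shift of indices by $n_j$, the operator $T-n_j$ becomes $T_{a_j}$ perturbed by a sequence with $\beta_0\le Cj2^{-j}$, where $C$ is absolute. We let $a_j$ tend to $1$ so slowly that $Cj2^{-j}\le\varepsilon(a_j)$ for all large $j$. Then $T$ has unbounded projections, and (iv) is proved. \qed

\end{document}
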